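# Characterizations of generalized Hermite and sieved Jacobi polynomials by a reversing property on a set of positive density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all measures on the real line and on $[-1,1]$ whose reversed measures have equal masses, apart from boundedly many points, for a set of degrees of positive upper density. On the line they are the generalized Hermite weights with a possible point mass. On the interval they come from the sieved Jacobi weights and from one sporadic weight. This settles Dette's conjecture on the generalized sieved ultraspherical polynomials of both kinds, without any symmetry assumption. No such characterization holds for lacunary sets of degrees.

## 1. Introduction

Terminate the continued fraction of a measure $\mu$ after $N$ steps and read its coefficients backwards. The result is the Stieltjes transform of a "reversed" measure on $N$ points. Dette and Studden [5] characterized the classical orthogonal polynomials by the uniformity of all these measures. Dette [4, Theorem 2.1] allowed one fixed exceptional point for odd $N$ and obtained the generalized Hermite weight $|x|^\gamma e^{-x^2}$. He characterized the generalized sieved ultraspherical polynomials similarly among the sieved random walk polynomials, and conjectured that this remains valid among all symmetric orthogonal polynomials on $[-1,1]$ [4, Remark 3.3].

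The closest later work is that of Vinet and Zhedanov [16], who characterize classical and semiclassical polynomials by the form of the reversed masses (see also [17]). Ben Cheikh and Gaied [1] characterize the generalized Hermite and ultraspherical polynomials by means of the Dunkl operator. These results impose a condition in every degree, and I know of no earlier solution of the conjecture.

In this paper the condition is imposed only on a set of degrees of positive upper density. Any bounded number of exceptional points is allowed, their positions and masses may vary with $N$, and $\mu$ need not be symmetric. Section 2 shows that on the line the only solutions are the affine images of $|x|^\gamma e^{-x^2}dx+M\delta_0$. Section 3 contains auxiliary results, and Section 4 gives the complete classification on $[-1,1]$.

Section 5 treats the conjecture. It is true if the ratios of the masses do not depend on the degree, as is tacitly assumed in the proofs in [4]. Otherwise it fails, and the counterexamples are exactly the sieved ultraspherical weights with certain point masses added. Finally, Section 6 shows that "positive upper density" cannot be replaced by "infinite".

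## 2. Generalized Hermite polynomials

Let $\mu$ be a positive measure with infinite support and finite moments. Proportional measures are not distinguished, and $C$ denotes various constants. The monic orthogonal polynomials satisfy $P_{n+1}=(x-b_n)P_n-a_nP_{n-1}$. Let $x_j$ be the zeros of $P_N$ and $\kappa_j=\|P_{N-1}\|^2/(P_{N-1}P_N')(x_j)$ the Gauss weights. The probability measure $\nu_N$ with Stieltjes transform $P_{N-1}/P_N$ has recurrence coefficients $b_{N-1},a_{N-1},b_{N-2},\dots$.

On the line, the reversed measure $\mu^R_{N-1}$ of [4] is $\nu_N$. On $[-1,1]$, the paper [4] reverses the parameters $p_{2j}=1-q_{2j}$ of the chain sequence $a_j=q_{2j-2}p_{2j}$. This gives a fraction $Q_{N-1}/P_N$ where, by induction, $(1-x^2)Q_{N-1}=q_{2N-2}P_{N-1}-xP_N$. Put $\sigma=1$ on the line and $\sigma=1-x^2$ on the interval. In both cases

$$\mu^R_{N-1}(\{x_j\})\ \propto\ \frac{P_{N-1}(x_j)}{\sigma(x_j)P_N'(x_j)}\ \propto\ \frac1{\kappa_j\,\sigma(x_j)P_N'(x_j)^2}.\tag{2.1}$$

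We take this as the definition for nonsymmetric $\mu$ as well.

Call $N$ *uniform outside $E$* if the polynomial $E$ divides $P_N$ and the masses (2.1) at the zeros of $P_N/E$ are equal. If $E=1$, call $N$ *uniform*. In that case $P_N$ determines the moments of order less than $2N$, up to a common factor. Our reversing property is the following:

> **(2.2)** For some $r$, the degrees that are uniform outside a polynomial of degree at most $r$ have positive upper density.

If $N$ is uniform outside $E$, then

$$\sigma P_N'=c_NP_{N-1}+\ell_NP_N,\tag{2.3}$$

where $c_N>0$ and $E\ell_N$ is a polynomial of degree less than $\deg E\sigma$. For uniform $N$ we have $c_N=\sum\sigma(x_j)$.

**Lemma 2.1.** *Let $E$ divide $P_N$. Then $P_N/E$ is an orthogonal polynomial for $E^2\mu$. Its degree is uniform for $E^2\mu$ if and only if $N$ is uniform outside $E$ for $\mu$.*

**Proof.** Apply the Gauss formula to $E^2f$. This shows that the zeros of $P_N/E$, with weights $E(x_j)^2\kappa_j$, form a Gauss formula for $E^2\mu$. Since $(P_N/E)'=P_N'/E$ at these zeros, the assertion follows from (2.1). ∎

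We shall reduce (2.2) to the following property:

> **(2.4)** For a fixed $d\ge1$ and infinitely many $N$, the degrees $N$, $N+d$, $N+2d$ are uniform.

The recurrence relation gives

$$P_{N+d}=FP_N-a_NGP_{N-1},\qquad P_{N+d-1}=F_1P_N+G_1P_{N-1},\tag{2.5}$$

with $F/G=x-b_N+O(1/x)$ and $\deg G_1\le d-2$. Here $G$ is the characteristic polynomial of the Jacobi block with diagonal $b_{N+1},\dots,b_{N+d-1}$. Equivalently, it is the monic orthogonal polynomial of degree $d-1$ for $\nu_{N+d}$. The next lemma adapts the method of Laguerre and Shohat [12] to a subsequence of degrees.

**Lemma 2.2.** *(a) If $\mu$ satisfies (2.2), then $E^2\mu$ satisfies (2.4) for a divisor $E$ of some $P_N$.*

*(b) If $\mu$ satisfies (2.4), there are a monic polynomial $\phi$ and a rational function $R$ such that $\phi R$ is a polynomial and*

$$\int\big[(\phi f)'+\phi Rf\big]\,d\mu=0\quad\text{for all polynomials }f.\tag{2.6}$$

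*For large uniform $N$,*

$$(\sigma P_N')'+R\sigma P_N'=u_NP_N,\tag{2.7}$$

*where $\phi u_N$ is a polynomial. If $N+d$ is also uniform, then*

$$\phi\mid\sigma G,\qquad R=-\frac{c_N(x-b_N)}{a_N\sigma}+O(1/x).\tag{2.8}$$

**Proof.** Bounds on degrees will be independent of $N$. As $P_N$ and $P_{N-1}$ are coprime, for large $N$ there is at most one rational matrix $M_N=(M_{ij})$ of bounded degree with $(P_N',P_{N-1}')^T=M_N(P_N,P_{N-1})^T$. Under either hypothesis, (2.3) holds at $N$ and $N+d$ for some $d$ and infinitely many $N$. Differentiating (2.5) shows that $M_N$ exists for these $N$.

Let $\phi_N$ be the least common denominator of its entries, and put $R_N=-\operatorname{tr}M_N$. Then

$$\Big(\frac{\phi_Nf}{P_NP_{N-1}}\Big)'=\frac{(\phi_Nf)'+\phi_NR_Nf}{P_NP_{N-1}}-\frac{\phi_NM_{12}f}{P_N^2}-\frac{\phi_NM_{21}f}{P_{N-1}^2}.$$

Add the residues at the zeros of $P_N$. If $\deg f\le2N-C$, only the first term on the right contributes, and the Gauss formula gives (2.6) for $(\phi_N,R_N)$ and this $f$. The pairs $(\phi,\phi R)$ of bounded degree with this property form a decreasing sequence of finite-dimensional spaces. Hence for large $N$ the identity holds for all $f$. Testing the identity for $N$ with $\phi_{N'}f$, and that for $N'$ with $\phi_Nf$, gives $R_N=R_{N'}=:R$.

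The polynomials $\phi$ admissible in (2.6) form an ideal, and we take its generator. By (2.6), $\phi P_n'$ is orthogonal to all polynomials of degree less than $n-C$. Thus $M_n$ exists for every $n$, with $\phi M_n$ polynomial. By the argument just given, its trace is $-R$ for large $n$.

Whenever (2.3) holds with bounded $\deg E$ and large $N$, the first row of $M_N$ is $(\ell_N,c_N)/\sigma$. The exceptional points are poles of $\ell_N$, hence zeros of $\phi$. So one polynomial $E$ serves for a set of degrees of positive upper density. Roth's theorem [11] says that a subset of a sufficiently long interval with given positive density contains a three-term progression. Applied to intervals of a fixed length, together with Lemma 2.1, it proves (a).

Differentiating (2.3) gives (2.7) with $u_N=\ell_N'+c_NM_{21}-\ell_NM_{22}$. If $N$ and $N+d$ are uniform, the derivative of (2.5) shows that $\sigma GM_N$ is polynomial and

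$$a_NGM_{22}=\frac{c_NF+a_N\ell_{N+d}G-c_{N+d}G_1}{\sigma}-a_NG'.$$

This proves (2.8). ∎

**Theorem 2.3.** *A measure on the real line satisfies (2.2) if and only if it is an affine image of*

$$|x|^\gamma e^{-x^2}dx+M\delta_0\qquad(\gamma>-1,\ M\ge0).$$

*If (2.2) holds with $r=0$, then $M=0$.*

**Proof.** The even degrees are uniform for $|x|^{\gamma+2}e^{-x^2}$ by [4, Theorem 2.1]. By Lemma 2.1, the odd degrees of the displayed measure are therefore uniform outside $x$.

For the converse we show that (2.4) forces $d\mu=|x|^\gamma e^{-x^2}dx$ after an affine map. This suffices by Lemma 2.2(a), because $E^{-2}|x|^\gamma e^{-x^2}$ can be integrable only for $E=1$ or $E=x$. Let $N\to\infty$ through the degrees in (2.4).

*Step 1: the form of $\mu$.* By (2.8) we may assume that

$$R=-2x+\sum_{s\in X}\frac{\gamma_s}{x-s},\qquad a_n=\frac n2,\quad b_n=0\quad(n=N,\ N+d),$$

where $X\subset\mathbb R$ is the zero set of $\phi$. Taking $f=x^{2j-1-\deg\phi}$ in (2.6) and using Hölder's inequality, we get $(\int x^{2j}d\mu)^{1/2j}=O(\sqrt j)$. So (2.6) extends to $f=e^{itx}$, and $\phi\mu'=\phi R\mu$ as distributions. On each component of $\mathbb R\setminus X$, the measure is thus a constant times $e^{-x^2}\prod|x-s|^{\gamma_s}dx$.

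Since $a_N\to\infty$, the constant is positive on an unbounded component, say the right one. Estimating a polynomial $p$ of degree at most $n$ by its $L^2$ norm on $[\sqrt n,2\sqrt n]$ gives $p(x)^2\le(Cx^2/n)^n\int p^2d\mu$ for $|x|\ge\sqrt n$. Hence, for a suitable $L$ and large $n$,

$$\int_{|x|>L\sqrt n}|x|\,p^2\,d\mu\le\int p^2\,d\mu.\tag{2.9}$$

It follows that $b_n$ and the zeros of $P_n$ are $O(\sqrt n)$. If $\mu$ were supported in some $[s,\infty)$, the Cauchy–Schwarz inequality would give $a_N\le(b_N-s)(b_{N-1}-s)=O(\sqrt N)$. So the constant is positive on both unbounded components.

*Step 2: the zeros.* The following potential-theoretic argument is standard (compare [10]). Let $\rho$ be a weak limit point of the zero distributions of $P_n(\sqrt{2n}\,t)$, and put $\Phi(t)=\int\log|t-x|\,d\rho(x)$. The monic Hermite polynomials satisfy $H_n^2e^{-x^2}\le C2^{-n}n!$. So (2.9) and the minimal property of $P_n$ give $\|P_n\|^2\le n^C2^{-n}n!$. Jensen's inequality on intervals not containing $0$ now yields

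$$\Phi(t)\le t^2-\tfrac12-\log2\quad\text{a.e.}$$

On $[-1,1]$ the right side is the potential of the semicircle law, and its arcsine mean is $-\log2$. The arcsine mean of $\Phi$ is at least $-\log2$, with equality only if $\rho$ is supported in $[-1,1]$. Thus equality holds a.e. on $[-1,1]$, and comparison of Chebyshev coefficients shows that $\rho$ is the semicircle law.

Since $\nu_{N+2d}$ is the zero distribution of $P_{N+2d}$, we obtain

$$a_n\sim N/2,\qquad b_n=o(\sqrt N)\qquad(N\le n<N+2d).\tag{2.10}$$

The zeros of $G$ are therefore $\sqrt{2N}(\cos(j\pi/d)+o(1))$, $0<j<d$, and they include $X$. If $X$ is empty, $\mu$ is Gaussian. Otherwise $X=\{s\}$ and $d$ is even.

*Step 3: symmetry.* With $\phi=x-s$ and $f=P_nP_{n-1}$, formula (2.6) becomes

$$\Xi_n:=\sum_{j<n}(b_j-s)=2a_n(b_n+b_{n-1}-s).\tag{2.11}$$

Put $e_j=b_{N+j}$ for even $j$ and $e_j=b_{N+j}-s$ for odd $j$. Then $e_0=0$ and $\Xi_{N+j}=2a_{N+j}(e_j+e_{j-1})$. With $\eta=|\Xi_N|+|s|$, induction on $j\le d$ and (2.10) give

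$$\Xi_{N+j}=\Xi_N-\lceil j/2\rceil s+O(\eta/N),\qquad Ne_{2i}=o(\eta),\qquad Ne_{2i-1}=\Xi_N-is+o(\eta).$$

Expand the tridiagonal determinant $G(s)=0$, which has odd order, according to the first diagonal entry occurring in each term. That entry has an odd position. By (2.10) we get $\sum_{i=1}^{d/2}e_{2i-1}(1+o(1))=0$, and so

$$\Xi_N=\Big(\frac{d+2}4+o(1)\Big)s.$$

The same formula holds for $\Xi_{N+d}$. But $\Xi_{N+d}-\Xi_N=-(d/2+o(1))s$. Hence $s=0$, and $\Xi_N=0$ for large $N$. Starting from $b_N=0$, (2.11) now gives $b_{N-1}=\dots=b_0=0$. Thus all odd moments vanish. By (2.6) the even moments satisfy $2m_{2j+2}=(2j+1+\gamma_0)m_{2j}$, and they determine the weight $|x|^{\gamma_0}e^{-x^2}$. ∎

## 3. Jacobi polynomials and trigonometric potentials

The interval requires three auxiliary results. Write $J_n^{(g,h)}$ for the Jacobi polynomial $P_n^{(g-1/2,\,h-1/2)}$.

**Lemma 3.1.** *Let $g,h>-1/2$ and $\theta\in(0,\pi)\cap\pi\mathbb Q$. If $J_n^{(g,h)}(\cos\theta)=0$ for infinitely many $n$, then one of the following holds:*

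- *(i) $g,h\in\{0,1\}$;*
- *(ii) $g=h$ and $\cos\theta=0$;*
- *(iii) $(g,h,\cos\theta)$ is $(2,3,\frac12)$ or $(3,2,-\frac12)$.*

*Moreover, $J_n^{(2,3)}(\frac12)=0$ exactly when $n\equiv2\pmod 3$.*

**Proof.** Put $u=\cot(\theta/2)$ and $\beta_n=(n+\frac{g+h}2)\theta-\frac{g\pi}2$. With the formal series $\Phi_g(Z)={}_2F_0(g,1-g;;Z)$, define $F_m$ by

$$\sum F_mZ^m=\Phi_g\big((1-iu)Z\big)\,\Phi_h\big((1+i/u)Z\big).\tag{3.1}$$

Hahn's expansion [9, §18.15(i)] states that, for each $p$, $J_n^{(g,h)}(\cos\theta)$ is a positive multiple of

$$\sum_{m<p}\frac{\operatorname{Re}(e^{i\beta_n}F_m)}{2^m(2n+g+h+1)_m}+O(n^{-p}).$$

Pass to a subsequence on which $e^{i\beta_n}$ is constant. All numerators must vanish, so $\cos\beta_n=0$ and (3.1) has real coefficients.

Let $q=g(g-1)$, $\tilde q=h(h-1)$ and $v=u^2$. The series $\psi=\Phi_g'/\Phi_g$ satisfies $\psi=-q+2Z\psi+Z^2(\psi'+\psi^2)$. Its coefficients of $1,Z^2,Z^4$ are therefore $-q$, $q(q-6)$ and $-2q(q^2-28q+60)$. The logarithmic derivative of (3.1) is real, and its constant term gives $\tilde q=qv$. If $q=0$ we have (i). Otherwise its coefficients of $Z^2$ and $Z^4$ give

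$$(q-6)(3-v)=(\tilde q-6)(3-v^{-1}),$$
$$(q^2-28q+60)(5-10v+v^2)=(\tilde q^2-28\tilde q+60)(5-10v^{-1}+v^{-2}).$$

For $v\ne1$ the first equation means $\tilde q=\frac32(1+v)$. The second then reduces to $(v-3)(3v-1)=0$, which is (iii). For $v=1$ we have $h\in\{g,1-g\}$, so $|h-g|<2$. Since $\cos\beta_n=0$ makes $h-g$ an even integer, this is (ii).

For $(g,h)=(2,3)$ the recurrence coefficients are

$$b_n=\frac1{(n+2)(n+3)},\qquad a_n=\frac{n(n+4)}{4(n+2)^2}.$$

They satisfy $(\frac12-b_n)(\frac12-b_{n+1})=a_{n+1}$. So $P_{n-1}(\frac12)=0$ implies $P_{n+2}(\frac12)=0$, beginning with $P_{-1}=0$. Consecutive polynomials have no common zero, which excludes the other degrees. ∎

From now on $x=\cos\theta$, $z=e^{i\theta}$, and $T_k,U_k$ are the Chebyshev polynomials in $x$. For functions of $\theta$, a prime or $\partial$ means $d/d\theta$. Put $\chi(t)=1/(4\sin^2\frac t2)$. A *potential* is an even function $V=\sum q_s\chi(\theta-s)$, the sum being over finitely many real $s$ modulo $2\pi$. Let $\mathcal S_\lambda(V)$ be the solution space of

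$$y''=(V-\lambda^2)y.\tag{3.2}$$

A solution is *elementary* if $y'/y$ is odd in $\theta$ and rational in $z$. A point is a *centre* of $V$ if $V$ is even about it, and a centre of $y$ if $y'/y$ is odd about it. The centres of an elementary solution that lie in $\pi\mathbb Z/d$ form a group $\pi\mathbb Z/k$ with $k\mid d$.

**Lemma 3.2.** *Let $y$ be an elementary solution of (3.2).*

*(a) If a pole $s$ of $V$ is a centre of $V$, and $y'/y$ has residue $e\ge-1/2$ at $s$, then $s$ is a centre of $y$.*

*(b) Suppose $\pi\mathbb Z/k$ consists of centres of $y$ and contains the poles of $V$. Let $g,h$ be the residues of $y'/y$ at $0$ and $\pi/k$. Then*

$$y^2=(1-T_k)^g(1+T_k)^hJ(T_k)^2,\tag{3.3}$$

*where $J$ is a polynomial with simple zeros and $J(\pm1)\neq0$. It solves Jacobi's equation with parameters $g-\frac12,h-\frac12$.*

**Proof.** (a) Write $\eta(t)=(y'/y)(s+t)$. Both $\eta(t)$ and $-\eta(-t)$ solve the Riccati equation of (3.2). Their difference $\zeta$ is even and holomorphic, and $\zeta'=-(2e/t+O(1))\zeta$. If $\zeta\ne0$, its order $-2e\le1$ must be zero. This is impossible at a pole of $V$.

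(b) The differential $dy/y$ is rational in $T_k$ and has simple poles. Its residues are $g/2$ and $h/2$ at $1$ and $-1$, and $1$ at the other finite poles. This gives (3.3). The residues also determine $V=k^2[g(g-1)\chi(k\theta)+h(h-1)\chi(k\theta-\pi)]$, so (3.2) is Jacobi's equation in normal form. ∎

Suppose now that $q_s=m_s(m_s+1)\ne0$ with $m_s\ge-1/2$. A solution is *small* at $s$ if it is $(\theta-s)^{m_s+1}$ times a holomorphic function. Such solutions form a line. We call $V$ a *ladder potential* if, for some integer $d\ge1$:

1. Its poles lie in $\pi\mathbb Z/d$, and every pole with $m_s\notin\mathbb Z$ is a centre of $V$.
2. There is an operator $\mathcal L_\lambda=A+B\partial$, with $A$ even and $B$ odd, both rational in $z$ and polynomial in $\lambda$, with the following property. For all but finitely many $\lambda$, it maps $\mathcal S_\lambda$ bijectively onto $\mathcal S_{\lambda+d}$ and preserves smallness at every pole.

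Poles with integer $m_s$ are delicate, because Darboux transformations produce many nonsymmetric potentials with such poles [2], [6]. A count of eigenvalues excludes them here.

**Lemma 3.3.** *Every pole of a ladder potential is a centre of it.*

**Proof.** We use induction on the sum of the integer $m_s$. If two adjacent poles are centres, reflection shows that all poles are. This covers the initial case. It also lets us assume that, of any two adjacent poles $s<s'$, one has an integer parameter. Then $m_s+m_{s'}>0$. Put $m=\sum m_s$.

*Step 1.* We prove that

$$\varphi=\prod_s\Big|\sin\frac{\theta-s}2\Big|^{-m_s}\in\mathcal S_{m/2}(V).\tag{3.4}$$

After removing common factors in $\lambda$, we have $\mathcal L_\lambda\ne0$ for every $\lambda$. By continuity it always maps $\mathcal S_\lambda$ into $\mathcal S_{\lambda+d}$ and preserves smallness. For generic $\lambda$ it maps the solutions $z^{\pm\lambda}(1+O(1/z))$ to multiples of $z^{\pm(\lambda+d)}(1+O(1/z))$. Solving for $B$ gives $B=O(z^d)$ as $z\to\infty$, and this bound then holds for all $\lambda$.

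Fix adjacent poles $s,s'$ at distance $\ell$. Call $\lambda$ *proper* if a nonzero element of $\mathcal S_\lambda$ is small at both. This means that $\lambda^2$ is a Friedrichs eigenvalue of $-\partial^2+V$ on $(s,s')$. Put

$$\lambda_n=\frac\pi\ell\Big(n+1+\frac{m_s+m_{s'}}2\Big),\qquad n\ge-1.$$

On $(s,s')$, the function $V$ differs by a bounded function from a rescaled Jacobi potential, whose eigenvalues are $\lambda_0^2,\lambda_1^2,\dots$. So the eigenvalue of index $n$ is $(\lambda_n+\epsilon_n)^2$ with $\epsilon_n\to0$. If a large $\lambda$ is proper, so is $\lambda+d$. Also $\lambda_n+d=\lambda_{n+d\ell/\pi}$. Hence $\epsilon_n$ is eventually periodic, and therefore eventually zero.

For large $n$ there are thus exactly $n+1$ eigenvalues up to $\lambda_n^2$. The $n+2$ positive numbers $\lambda_{-1},\dots,\lambda_n$ cannot all be proper. Let $\lambda$ be the largest $\lambda_j$ that is not proper. Since $\lambda+d$ is proper, $\mathcal L_\lambda$ has rank one. Its kernel is spanned by an elementary solution $f$, with $f'/f=-A/B$, and its image by the elementary solution $B/f$.

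At $z=\infty$ these two solutions have exponents $e=\pm\lambda$ and $\tilde e=\pm(\lambda+d)$, and $e+\tilde e\le d$. So at least one sign is negative. For any elementary solution, twice the exponent at infinity is the sum of the residues of its logarithmic derivative in a period strip. These residues are $-m_s$ or $m_s+1$ at the poles of $V$, and $1$ elsewhere. Hence $e,\tilde e\ge-m/2$, and so $\lambda_{-1}\le\lambda\le m/2$. In particular

$$\pi(m_s+m_{s'})\le m\ell.$$

Summed over a period, both sides equal $2\pi m$. Therefore equality holds throughout, $e=-m/2$, and $f=\varphi$. We also see that, for large $j$, the number $m/2+jd$ is proper for every pair of adjacent poles.

*Step 2.* The Darboux transformation $\mathcal D=\partial-\varphi'/\varphi$ maps $\mathcal S_\lambda(V)$ to $\mathcal S_\lambda(V^-)$, where

$$V^-=V-2(\log\varphi)''=\sum m_s(m_s-1)\chi(\theta-s).$$

For $\lambda\ne\pm m/2$ it is bijective, with inverse proportional to $\mathcal D^*=\partial+\varphi'/\varphi$. It takes the small solution at $s$ to a solution with exponent $m_s$, or exponent $3/2$ if $m_s=-1/2$. At a pole of $V^-$ this solution is small unless $0<|m_s|<1/2$. In that case the local monodromy has distinct eigenvalues, so any rational intertwiner preserves the small line.

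Thus $\mathcal D\mathcal L_\lambda\mathcal D^*$, reduced to first order by the differential equation, shows that $V^-$ satisfies condition 2. Condition 1 is inherited from $V$. By induction every pole of $V^-$ is a centre of $V^-$.

*Step 3.* The function $y=1/\varphi$ is an elementary solution for $V^-$. Let $\pi\mathbb Z/k$ be its centres in $\pi\mathbb Z/d$. They are centres of $V$, and Lemma 3.2 gives (3.3). The poles of $V$ outside $\pi\mathbb Z/k$ are exactly the zeros of $J(T_k)$. Suppose there is such a pole.

For large $j$, Step 1 provides a nonzero $f_j\in\mathcal S_{m/2+jd}(V)$ that is small at all poles. Then $f_j'/f_j$ is meromorphic in $\theta$. By the uniqueness of the small lines it is odd about each centre of $V$. It is rational in $z$, because $z=0,\infty$ are regular singular points. So Lemma 3.2(b) applies to $\mathcal Df_j$, whose exponents exceed $-1/2$ and which vanishes at the zeros of $J(T_k)$.

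Hence the zeros of $J$ are common to infinitely many $J_n^{(g',h')}$, for fixed $g'\in\{g,1-g\}$ and $h'\in\{h,1-h\}$. We apply Lemma 3.1. In case (i), $V^-=0$, so every zero of $y$ is a centre of $y$. This contradicts the choice of $k$. In the other cases $J$ has a single zero $t_0$, and Jacobi's equation gives $(g+h+1)t_0=h-g$. In case (ii), $t_0=0$ and $g=h$, so the zeros of $J(T_k)$ are again centres of $y$. In case (iii), $\{g,h\}=\{2,3\}$ gives $t_0=\pm1/6$ instead of $\pm1/2$. Each case is contradictory. ∎

## 4. Sieved Jacobi polynomials

In this section $\mu$ is supported in $[-1,1]$ and $\sigma=1-x^2$. For $k\ge1$ consider the measures $d\xi=\omega(T_k(x))(1-x^2)^{-1/2}dx$ and the polynomials $\hat P$ given by either

$$\omega(t)=(1-t)^g(1+t)^h\quad(g,h>-\tfrac12),\qquad \hat P=J_n^{(g,h)}(T_k),\tag{4.1}$$

or

$$\omega(\pm t)=(1-t)^2(1+t)^3(1-2t)^2,\qquad\hat P=\frac{J_n^{(2,3)}(\pm T_k)}{1\mp2T_k}\quad(n\equiv2\bmod3).\tag{4.2}$$

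The first is the sieved Jacobi weight, an instance of the polynomial mappings of [7]. The second is the sporadic weight.

**Lemma 4.1.** *$\hat P$ is an orthogonal polynomial for $\xi$, and its degree is uniform. If $\omega(T_k)$ vanishes at $x_0\in(-1,1)$, then $\int\hat P(x)(x-x_0)^{-1}d\xi=0$.*

**Proof.** Averaging a polynomial of degree less than $2kn$ over the solutions of $T_k(x)=t$ gives a polynomial in $t$ of degree less than $2n$. So in case (4.1) the Gauss–Jacobi formula lifts to the Gauss formula of $\xi$, with nodes at the zeros of $\hat P$. The Gauss–Jacobi weights are proportional to $1/[(1-t^2)(dJ_n/dt)^2]$ [15, (15.3.1)]. Also $(1-x^2)(dT_k/dx)^2=k^2(1-T_k^2)$. This proves uniformity. Case (4.2) follows from Lemmas 2.1 and 3.1.

For $x_0=\cos s$ we have

$$\frac{2\sin s}{x-x_0}=\cot\frac{\theta+s}2-\cot\frac{\theta-s}2.$$

If $s\in\pi\mathbb Z/k$, then $\hat P\,\omega(T_k)$ is even about $\pm s$, and the integral vanishes. Otherwise we are in case (4.2), and it vanishes because $J_n^{(2,3)}(\pm T_k)$ is orthogonal to $(1\mp2T_k)/(x-x_0)$ for the sieved Jacobi weight. ∎

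**Lemma 4.2.** *Let $\mu$ satisfy (2.4). Then $E_1^2\mu=\xi$ for a divisor $E_1$ of $U_{d-1}$ and a measure (4.1) or (4.2) with $k\mid d$. Moreover:*

- *$P_N$ is proportional to $E_1\hat P$ for infinitely many of the $N$ in (2.4);*
- *the zeros of $\omega(T_k)$ in $(-1,1)$ are zeros of $U_{d-1}$;*
- *$\int(x-x_0)^{-2}d\mu=\infty$ at each zero $x_0$ of $E_1$.*

**Proof.** Let $X$ be the set of zeros of $\phi$ in $(-1,1)$. In Steps 1 and 2, $N\to\infty$ with $N$ and $N+d$ uniform.

*Step 1: the support.* By (2.8), $R$ has only simple poles, all in $X\cup\{\pm1\}$, and $R(\infty)=0$. By (2.6), on each component of $(-1,1)\setminus X$ the measure $\mu$ is a constant times $W\,d\theta$, where

$$W=\prod_s\Big|\sin\frac{\theta-s}2\Big|^{2g_s},\qquad g_{-s}=g_s.$$

Here $s$ runs modulo $2\pi$ over the points with $\cos s\in X\cup\{\pm1\}$. Let $\mathfrak e$ be the closure of the union of the components with positive constant.

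We use two known results. For a measure that consists of an a.e. positive density on finitely many intervals $\mathfrak e$ and finitely many atoms, the zero distributions converge to the equilibrium measure $\rho$ of $\mathfrak e$ [14, Chapters 3 and 4]. For $d$-periodic recurrence coefficients with discriminant $\Delta$, the essential support is $\{\Delta^2\le4\}$. There the equilibrium density is $C|d\Delta/dx|/\sqrt{4-\Delta^2}$, and the density of the measure is $C\sqrt{4-\Delta^2}/|p_{d-1}|$, where $p_{d-1}$ is its orthogonal polynomial of degree $d-1$ [13, Chapter 5].

By uniformity, $\nu_N$ and $\nu_{N+d}$ both converge to $\nu=C\sigma\rho$. Deleting $d$ rows and columns from the Jacobi matrix of $\nu_{N+d}$ gives that of $\nu_N$. So $\nu$ has $d$-periodic coefficients. Comparison of densities gives the polynomial identity

$$4-\Delta^2=C\sigma\,p_{d-1}\,\frac{d\Delta}{dx}.$$

Thus $\Delta^2=4$ at $\pm1$ and at all critical points of $\Delta$. Hence $\mathfrak e=[-1,1]$, all $g_s>-1/2$, and $\nu$ is the semicircle law. It follows that

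$$a_N\to\tfrac14,\qquad c_N/N\to\tfrac12,\qquad G\to2^{1-d}U_{d-1},\qquad P_{N+d}/P_N\to(z/2)^d\quad(|z|>1).$$

In particular all the points $s$ lie in $\pi\mathbb Z/d$.

*Step 2: an intertwining operator.* Let $\mathcal R$ be the span of the functions $1/(x-x_0)$, $x_0\in X$. By (2.7), $y_N=\sqrt W P_N$ satisfies

$$y_N''=V_Ny_N,\qquad V_N=U-\lambda_N^2+v_N,\quad v_N\in\mathcal R,\tag{4.3}$$

where $U=\sum g_s(g_s-1)\chi(\theta-s)$ and $\lambda_N=N+\frac12\sum g_s$.

Let $\mathcal B$ consist of the functions $b(x)\sin\theta$, where $b$ is a polynomial of degree less than $d$ vanishing on $X$. Consider operators $A+B\partial$ with $B\in\mathcal B$ and $A$ a polynomial in $x$ of degree at most $d$. Put $I=2A+B'$, $\Sigma=\tilde V+V$ and $\delta=\tilde V-V$. Such an operator maps the solutions of $y''=Vy$ to solutions of $y''=\tilde Vy$ if and only if

$$I'=\delta B,\qquad B'''-2\Sigma B'-\Sigma'B+\delta I=0.\tag{4.4}$$

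We then call it a *link* from $V$ to $\tilde V$. It multiplies Wronskians by $K/4$, where

$$K=I^2-2\Sigma B^2+2BB''-B'^2.\tag{4.5}$$

For $B\neq0$, given the first equation in (4.4), the second is equivalent to $K'=0$.

By (2.3) and (2.5), $y_{N+d}=Ay_N+By_N'$ for an operator of this form, with $B=(a_N/c_N)G\sin\theta$. For large $N$ it is a link from $V_N$ to $V_{N+d}$, because $y_N$ and $y_N'$ satisfy no linear relation with rational coefficients of bounded degree.

For $|z|>1$, Step 1 gives $y_N'/(Ny_N)\to i$. Hence $v_N=o(N^2)$, $NB\to2^{-d}\sin d\theta$ and $A\to2^{-d}\cos d\theta$. Rescale the link so that $K=4$, and put

$$\tau=\lambda_N+d/2,\qquad\hat B=\tau B,\qquad\hat v=(v_N+v_{N+d})/\tau^2.$$

Then

$$(I,\hat B,\hat v)\to(2\cos d\theta,\ \sin d\theta,\ 0),\tag{4.6}$$

and (4.5) reads

$$I^2+(4-2\hat v)\hat B^2+\tau^{-2}\big[(d^2-4U)\hat B^2+2\hat B\hat B''-\hat B'^2\big]=4.\tag{4.7}$$

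*Step 3: interpolation in the degree.* Both sides of (4.7) are polynomials in $x$ of degree at most $2d$. So it consists of $2d+1$ equations in $(d+1)+(d-|X|)+|X|=2d+1$ unknowns. For $\tau=\infty$ its linearization at the point (4.6) is

$$4\dot I\cos d\theta+8\dot B\sin d\theta-2\dot v\sin^2d\theta=0.$$

Here $\dot I$ vanishes at the $d+1$ points $\cos(j\pi/d)$, so $\dot I=0$. Then $\dot v=4\dot B/\sin d\theta$ has no pole in $X$, so $\dot v=\dot B=0$. By the implicit function theorem, (4.7) has a unique solution near (4.6) for all large complex $\tau$. It is holomorphic in $\tau^{-2}$ and algebraic.

For this solution put $\delta=I'/B$, an odd function of $\tau$. The condition $\delta+2d\tau\in\mathcal R$ amounts to finitely many equations meromorphic at $\tau=\infty$. They hold along a sequence tending to infinity, hence identically. Define

$$v^\pm(\tau)=\tfrac12\big[\tau^2\hat v\pm(\delta+2d\tau)\big],\qquad\text{so that}\quad v^+(\tau)=v^-(-\tau).$$

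At the middle degree of each large triple in (2.4) we have

$$v^+(\lambda-d/2)=v^-(\lambda+d/2)=:v(\lambda).$$

So this too is an identity, and $v$ is even. Since $v(\lambda_N)=v_N=o(N^2)$, the function $v$ is holomorphic at infinity. With $V(\lambda)=U-\lambda^2+v(\lambda)$, we have a link from $V(\lambda-d)$ to $V(\lambda)$ that is algebraic in $\lambda$ and has $K=4$.

*Step 4: $v$ is constant.* By Liouville's theorem it suffices to show that no branch of $v$ has a finite singularity. Otherwise choose a singular point $\lambda_0$ with least real part. Continue $v(\lambda)$ to a branch singular at $\lambda_0$, and continue $v(\lambda-d)$ and the link along the same path. Then $v(\lambda-d)$ is holomorphic at $\lambda_0$.

Suppose $\|v(\lambda)\|\to\infty$ as $\lambda\to\lambda_0$. Rescale the link to $\|B\|=1$. Along a sequence, $B\to B_0\ne0$, and both $\delta/\|v\|$ and $\Sigma/\|v\|$ tend to some $\delta_0\ne0$. The second equation in (4.4) shows that $I$ stays bounded. The first then gives $\delta_0B_0=0$, a contradiction. So $v$ is bounded near $\lambda_0$.

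Next take $\lambda$ near $\lambda_0$ with $2\lambda\notin\mathbb Z$. Let $\mathcal L_i=A_i+B_i\partial$, $i=1,2$, be the links before and after a circuit around $\lambda_0$. They have the same source. They send its solutions $y_\pm\sim z^{\pm(\lambda-d)}$ to solutions that are $O(z^{\pm\lambda})$. Hence

$$(A_1B_2-A_2B_1)(y_+y_-'-y_-y_+')=\mathcal L_1y_+\,\mathcal L_2y_--\mathcal L_1y_-\,\mathcal L_2y_+$$

is bounded as $z\to\infty$. The odd trigonometric polynomial $A_1B_2-A_2B_1$ therefore vanishes, and $\mathcal L_2$ is a function times $\mathcal L_1$. Both preserve Wronskians, so $\mathcal L_2=\pm\mathcal L_1$ and their targets agree. Thus $v$ is single-valued and bounded near $\lambda_0$, a contradiction.

*Step 5: $v=0$, and $U$ is a ladder potential.* Now $\delta$ is constant in $\theta$, and $\Sigma=2(U+v)+C$. Let $\cos s\in X$, put $t=\theta-s$, and write $B=\sum_{j\ge1}\beta_jt^j$. Suppose the odd part of $U+v$ in $t$ begins with $ct^p$, where $c\neq0$ and $p\ge-1$.

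In the second equation of (4.4), the first even term $\beta_jt^j$ of $B$ contributes the leading term $(j-1)(j-2g_s)(j-2+2g_s)\beta_jt^{j-3}$. Assume that $p=-1$ or $g_s\notin\mathbb Z$. Comparing odd powers of $t$, we find that $\beta_j=0$ for even $j<p+3$, and

$$(j-1)(j-2g_s)(j-2+2g_s)\beta_j=(2p+4)\,c\,\beta_1\qquad(j=p+3).$$

But $\beta_j/\beta_1\to0$ by (4.6), since $\sin d\theta$ is odd about $s$. This is a contradiction. The case $p=-1$ shows that $v=0$. The other case shows that each $s$ with $g_s\notin\mathbb Z$ is a centre of $U$.

The system (4.4) is linear in $(I,B)$, with coefficients polynomial in $\lambda$. It has a solution with $K\ne0$ for every large $\lambda$. So it has a solution polynomial in $\lambda$ with $K\not\equiv0$. This link preserves smallness because $B$ vanishes at the poles. By Lemma 3.3, every pole of $U$ is a centre of $U$.

*Step 6: the measure.* Let $\pi\mathbb Z/k$ be the centres of $y_N$ in $\pi\mathbb Z/d$. By Lemma 3.2 they include the poles of $U$, and

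$$WP_N^2=C(1-T_k)^g(1+T_k)^hJ_n^{(g,h)}(T_k)^2.$$

Pass to a subsequence with $k,g,h$ fixed. If $g_s=0$ for all $s\notin\pi\mathbb Z/k$, choose $\omega$ as in (4.1). Otherwise each $s\notin\pi\mathbb Z/k$ with $g_s\ne0$ has $g_s=1$, and $\cos ks$ is a zero of infinitely many $J_n^{(g,h)}$. Cases (i) and (ii) of Lemma 3.1 would make $s$ a centre of $y_N$. So (iii) holds, and we choose $\omega$ as in (4.2). The zeros of $1\mp2\cos k\theta$ are the images of $s$ under reflections in $\pi\mathbb Z/k$, so they lie in $\pi\mathbb Z/d$.

In both cases $WP_N^2=C\omega(T_k)\hat P^2$, and $W\ne0$ at the zeros of $\hat P$. Thus $E_1=P_N/\hat P$ is a polynomial, independent of $N$ up to a factor, and it divides $U_{d-1}$. By Lemmas 2.1 and 4.1, the measures $E_1^2\mu$ and $\xi$ share infinitely many orthogonal polynomials of uniform degree. So they have proportional moments and coincide.

Finally, (2.7) shows that $R$ is regular at every zero of $P_N$. Hence the density of $\mu$ is bounded away from zero near each zero of $E_1$. ∎

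**Theorem 4.3.** *A measure $\mu$ on $[-1,1]$ satisfies (2.2) if and only if*

$$E(x)^2\,d\mu(x)=\omega(T_k(x))\,\frac{dx}{\sqrt{1-x^2}}$$

*for some $k\ge1$, some $\omega$ as in (4.1) or (4.2), and some polynomial $E$ whose zeros are simple and lie in $(-1,1)$. The masses of $\mu$ at the zeros of $E$ are arbitrary. Each $E\hat P$ is then an orthogonal polynomial for $\mu$, and its degree is uniform outside $E$.*

**Proof.** If (2.2) holds, Lemmas 2.2 and 4.2 give $E_1^2E_0^2\mu=\xi$, where $E_0$ is the polynomial of Lemma 2.2(a). The last assertion of Lemma 4.2, applied to $E_0^2\mu$, shows that $E_0$ and $E_1$ are coprime. Take $E=E_0E_1$.

Conversely, since $\mu$ is finite, $\omega(T_k)$ vanishes at each zero $x_0$ of $E$. By Lemma 4.1, $E\hat P$ is $\mu$-orthogonal to each $E/(x-x_0)$, and to $Ef$ for $\deg f<\deg\hat P$. These polynomials span all those of degree less than $\deg E\hat P$. Lemma 2.1 completes the proof. ∎

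## 5. Generalized sieved ultraspherical polynomials

Fix $k\ge2$. For $\alpha>-1/2$ and $\gamma>-1$, the weights of the first and second kind are

$$w_1=(1-x^2)^{\alpha-1/2}|U_{k-1}|^{2\alpha}|T_k|^\gamma,\qquad w_2=(1-x^2)w_1.$$

By [4, Theorems 3.1 and 3.2] they have, respectively, the following properties for all $m\ge0$:

> **(5.1)** $\mu^R_{k(2m+1)-1}$ has one common mass at the zeros of $T_k$, and one at its other $2mk$ support points.
>
> **(5.2)** $\mu^R_{k(2m+2)-2}$ has one common mass at the zeros of $T_k$, one at the zeros of $U_{k-1}$, and one at its other $2mk$ support points.

For these weights, the exceptional masses are $\gamma+1$ (at the zeros of $T_k$) and $2\alpha+1$ (at those of $U_{k-1}$) times the remaining ones.

**Theorem 5.1.** *Let $\mu$ be a measure on $[-1,1]$, not necessarily symmetric.*

*(a) Property (5.1) holds for all large $m$ if and only if, for some $\alpha,\gamma$ and $M\ge0$,*

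$$\mu=w_1\,dx+M\sum_{T_k(s)=0}\delta_s.$$

*(b) Property (5.2) holds for all large $m$ if and only if, for some $\alpha,\gamma$ and $M,M'\ge0$,*

$$\mu=w_2\,dx+M\sum_{T_k(s)=0}(1-s^2)\delta_s+M'\sum_{U_{k-1}(s)=0}(1-s^2)\delta_s.$$

*In both cases the property then holds for all $m\ge0$. The ratios of the reversed masses are independent of $m$ if and only if $\mu$ has no point masses.*

**Proof.** Put $E=T_k$ in (a) and $E=U_{2k-1}=2T_kU_{k-1}$ in (b). By Lemma 2.1, all large multiples of $2k$ are uniform for $E^2\mu$. Lemma 4.2 with $d=2k$ gives

$$E_1^2E^2\,d\mu=\omega(T_l)(1-x^2)^{-1/2}dx,\qquad l\mid2k.$$

The polynomial $E_1$ divides $U_{2k-1}$ and is coprime to $E$, so $\deg E_1<k$. Also $2k$ divides $\deg E_1\hat P$ for some $\hat P$.

Since $\mu$ is finite, $\omega(T_l)$ vanishes at the zero $\cos(\pi/2k)$ of $E$. So either $l=2k$, or $3l=2k$ and $\omega$ is sporadic. In the second case $\deg\hat P\equiv l\pmod{2k}$, which forces $\deg E_1\ge2l>k$. Hence $l=2k$. Then $\omega$ is not sporadic, because $1\mp2T_{2k}$ does not vanish at any zero of $U_{2k-1}$. So $2k$ divides $\deg\hat P$, and $E_1$ is constant.

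Now $1+T_{2k}=2T_k^2$ and $1-T_{2k}=2(1-x^2)U_{k-1}^2$. Thus $\mu$ is $w_1dx$ or $w_2dx$, respectively, plus masses $M_s\ge0$ at the zeros $s$ of $E$.

For any such masses and every $m\geq0$, Theorem 4.3 shows that $P=EJ_m^{(g,h)}(T_{2k})$ is orthogonal for $\mu$ and that its degree is uniform outside $E$. The Gauss weights of $\mu$ are those of $w_idx$, with $\kappa_s$ replaced by $\kappa_s+M_s$. By (2.1) and the properties of $w_i$, the reversed masses agree on the zeros of $T_k$ (or of $U_{k-1}$) if and only if $M_s\sigma(s)P'(s)^2$ is constant there. On each of these two sets $T_{2k}$ is constant. Moreover, $\sigma E'^2$ equals $k^2$ there in (a) and $4k^2/\sigma$ in (b). This proves (a) and (b).

Finally, the point mass multiplies the ratio at $s$ by $\kappa_s/(\kappa_s+M_s)$. Since $w_idx$ has no atoms, $\kappa_s\to0$ as $m\to\infty$. So the ratio tends to zero if $M_s>0$. ∎

**Remark 5.2.** The measures in Theorem 5.1 are symmetric. Those with point masses are therefore counterexamples to the conjecture as literally worded, and there are no others. Point masses affect the uniqueness statements of Theorems 2.2, 2.3 and 3.1 of [4] in the same way. Those statements should be read with mass ratios independent of $m$.

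## 6. Lacunary sets of degrees

**Theorem 6.1.** *Let $N_{j+1}\ge2N_j$ for all $j$. For either choice of $\sigma$ there is a measure supported in $[-\frac12,\frac12]$ for which every $N_j$ is uniform. It is not among the measures of Theorems 2.3 and 4.3.*

**Proof.** Let a measure on $n$ points of $(-\frac12,\frac12)$ be given, and let $N\ge2n$. Fix $N-2n$ further points of this interval. Let $P$ be the monic polynomial vanishing at these further points and at $u_i\pm\epsilon e_i$, $1\le i\le n$. Give each zero of $P$ the mass $\epsilon^2/(\sigma P'^2)$.

For distinct $u_i$ away from the fixed points and $e_i>0$, the moments extend smoothly to $\epsilon=0$. There the measure is $\sum c_i(u)e_i^{-2}\delta_{u_i}$ with $c_i>0$. Choose $u,e$ so that this is the given measure. The moments of order $0,\dots,2n-1$ have a nonsingular Jacobian in $(u,e)$, by the confluent Vandermonde determinant. So for small $\epsilon>0$ we can adjust $u,e$ to keep these moments unchanged.

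Start with any $N_1$ points and masses $1/(\sigma P'^2)$, and iterate. We obtain measures $\mu_j$ on $N_j$ points, converging weakly to a measure whose $N_j$-point Gauss formula is $\mu_j$. By (2.1), every $N_j$ is uniform. ∎

**Remark 6.2.** We leave open exactly which sets of density zero suffice. The question has an arithmetic side. By Lemma 2.1, the degree $n-1$ is uniform for $(x-s)^2dx$ on $[-1,1]$ whenever the Legendre polynomial of degree $n$ vanishes at $s$. This leads to Stieltjes' problem on common zeros, for which see the recent work [3], [8].
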